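\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,stmaryrd,fullpage}
\usepackage[all]{xy}

\newcommand{\bn}[1]{\llbracket #1 \rrbracket}
\newcommand{\la}[1]{\langle #1 \rangle}
\newcommand{\U}{\mathcal U}
\newcommand{\C}{\mathcal C}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\mat}{\mathbf{Mat}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

\title{A short proof of the invariance of the virtual Khovanov complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Tubbenhauer's theorem that his cobordism complex of a virtual link diagram is a chain complex whose homotopy type is a link invariant. The proof works over every commutative ring, before any TQFT is applied, and with all signs in place.

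The faces of the cube are handled by one sign lemma, without a list of two-crossing diagrams. No Reidemeister move has to be recomputed. Instead we show that every way of closing up a planar tangle, virtual or not, defines a functor on Bar-Natan's category, so that the classical homotopy equivalences carry over.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec-intro}

A \textit{virtual link diagram} is drawn in the plane like an ordinary link diagram, except that some of its double points are declared to be \textit{virtual crossings} and carry no over/under information. Following Kauffman~\cite{ka}, two diagrams represent the same \textit{virtual link} if they are related by planar isotopies and \textit{generalised Reidemeister moves}. These are the classical moves RM1, RM2, RM3, their purely virtual versions vRM1, vRM2, vRM3, and the mixed move mRM, which slides a strand with two virtual crossings past a classical crossing.

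\medskip

Khovanov~\cite{kh1} categorified the Jones polynomial of classical links. Bar-Natan~\cite{bn} lifted the construction to a complex of cobordisms, which is invariant modulo three local relations and also makes sense for tangles. For virtual links a saddle may turn one circle into one circle, and then the classical recipe does not give a complex over $\mathbb Z$. Manturov~\cite{ma} repaired this using orientations and an exterior product of the circles. His construction was reformulated by Dye, Kaestner and Kauffman~\cite{dkk} and by Baldridge, Kauffman and McCarty~\cite{bkm}. Turaev and Turner~\cite{tt} took a different route, through non-orientable cobordisms.

Tubbenhauer~\cite{tu} defined a complex $\bn D$ of possibly non-orientable cobordisms with signs. It specialises to integral Khovanov and Lee homology, and in characteristic two also to theories in which the one-to-one saddle is non-zero. Nikonov~\cite{ni} has recently shown that the Khovanov homologies of Manturov and of Tubbenhauer are isomorphic. The main theorem of~\cite{tu} says that $\bn D$ is a chain complex whose homotopy type, modulo Bar-Natan's relations, is an invariant of virtual links (Theorems 4.17 and 4.8 there).

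\medskip

The existing proofs have two laborious parts. To get $d^2=0$, the papers~\cite{ma,dkk,tu} reduce the faces of the cube to a list of two-crossing diagrams and go through the list. To get invariance, one reruns the classical argument. Bar-Natan's theorem cannot simply be quoted, because the sign and even the orientability of a saddle depend on how its ends are joined far away. Thus~\cite{tu} treats the different ways of joining the ends separately, suppressing the signs and the details for RM3, while~\cite{ma} refers to the classical proof with the proviso that signs need care.

We remove both parts. The list of faces is replaced by the statement that disjoint Morse moves anti-commute (Proposition~\ref{prop-anti}). This statement then yields the missing locality (Lemma~\ref{lem-local}), and all classical Reidemeister moves follow at once. The result is Theorem~\ref{thm-main}. Apart from elementary surface topology, our only input is Bar-Natan's theorem on \emph{classical} tangles, on whose proof~\cite{tu} also relies. From~\cite{tu} we take only definitions. Its other topics (the classification of TQFTs, the tangle complex with indicators, Lee's degeneration) are not treated here.

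\medskip

Several ingredients are not new. The sign rule is that of~\cite{ma,tu}. Lemma~\ref{lem-marker} is a form of Lemmas 1 and 2 of~\cite{ma}, and the idea of orienting an orientable face before comparing signs is also from there. Exterior algebras on the set of circles, and signs for exchanging Morse moves, are familiar from odd Khovanov homology~\cite{ors,pu}; see also the homology orientations in~\cite{km}. Closing a crossingless tangle by its mirror image is a standard device for Khovanov's arc rings~\cite{kh2}. The two-case proof of Lemma~\ref{lem-sign}, and Lemma~\ref{lem-local} with its proof, are new as far as we know.

\section{A brief summary}\label{sec-sum}

The proof rests on two observations.

\begin{itemize}
\item Exchanging two disjoint births, deaths or saddles does not change the surface, so only a sign is in question. If the surface is non-orientable, it equals its own negative. If it is orientable, we look at the square from a vertex with the most circles. From there only merges and deaths occur, and with one exception these act as contractions in an exterior algebra.
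\item Take a relation between cobordisms inside a disc, and join the ends outside the disc in any way. Outside saddles lead to a closure in which each arc of the source lies on its own circle. That closure is classical, so the relation holds there. The way back consists of merges, and a merge is an epimorphism. Hence the relation holds for the original closure too.
\end{itemize}

The table compares the two proofs.

\begin{center}
\begin{tabular}{|l|l|l|}
\hline & \textbf{In~\cite{tu}} & \textbf{Here}\\
\hline Choices & spanning tree arguments & explicit diagonal signs\\
\hline Faces & reduction to a list of basic faces & one lemma with two cases\\
\hline RM1, RM2, RM3 & by move and by closure & one functor\\
\hline
\end{tabular}
\end{center}

\medskip

Sec.~\ref{sec-cat} describes the category and its elementary morphisms. In Sec.~\ref{sec-com} we define the complex, prove the main theorem, and finally supply the three short proofs about signs. Sec.~\ref{sec-open} lists two open issues.

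\subsection{Notation and remarks}
Throughout, $R$ is an arbitrary commutative unital ring. Link and tangle diagrams are oriented, but this orientation only serves to define the numbers $n_\pm$ of positive and negative classical crossings. For $a\in\{0,1\}^n$ we write $|a|=\sum a_i$. We regard a resolution as an abstract $1$-manifold, so virtual crossings are invisible. The additive closure of a pre-additive category $\mathcal A$ is denoted by $\mat(\mathcal A)$. Numbers of statements in~\cite{tu} refer to its arXiv version.

\section{The topological category}\label{sec-cat}

\subsection{Cobordisms and their orientations}
We describe the category of~\cite{tu} using orientations in place of boundary decorations. For a connected orientable cobordism $\Sigma$ of genus $g$ from $p$ circles to $q$ circles, put
\[
e(\Sigma)=\tfrac12\bigl(q-p-\chi(\Sigma)\bigr)=g+q-1 .
\]
The first expression shows that $e$ is additive under glueing. It is $0$ for a cylinder, a merge or a birth, $1$ for a split, and $-1$ for a death.

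\begin{defn}\label{defn-cat}(\textbf{The category $\U$})
An object is a closed unoriented $1$-manifold whose circles are numbered. A cobordism is a compact surface between two objects, with an orientation of each orientable component, up to homeomorphisms that preserve these orientations and fix the boundary. Morphisms are $R$-linear combinations of cobordisms modulo the following relations.
\begin{itemize}
\item[(R1)] Reversing the orientation of a component $\Sigma$ multiplies a cobordism by $(-1)^{e(\Sigma)}$.
\item[(R2)] A cobordism $W$ with a non-orientable component satisfies $W=-W$.
\end{itemize}
To compose, glue the surfaces, orient the orientable components of the result, and use (R1) to make their pieces agree with this orientation. The choice does not matter, because $e$ is additive. Signs in the pieces of a non-orientable component do not matter, by (R2).

The quotient $\U^l$ is obtained by imposing Bar-Natan's \textit{local relations} on oriented cobordisms.
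\begin{itemize}
\item[(S)] A cobordism with a sphere component is zero.
\item[(T)] A torus component can be traded for a factor $2$.
\item[(4Tu)] Given four disjoint discs in $W$, let $W_{ij}$ be the result of replacing the $i$-th and $j$-th disc by a tube compatible with the orientation. Then $W_{12}+W_{34}=W_{13}+W_{24}$.
\end{itemize}
\end{defn}

As usual, an oriented cobordism $W\colon\gamma\to\gamma'$ orients its ends by $\partial W=-\gamma\amalg\gamma'$. Oriented cobordisms that induce the same orientation on their common end compose by plain glueing.

\begin{rem}\label{rem-dict}(\textbf{Comparison with~\cite[Definition 3.1]{tu}})
Draw each object in the plane, using virtual crossings, and choose an auxiliary orientation of it. Decorate a boundary circle of an oriented surface with $+$ if the two orientations agree there, and with $-$ otherwise. In the category $\mathrm u\mathbf{Cob}^2_R(\emptyset)$ of~\cite{tu}, surfaces decorated only with $+$ obey the relations of oriented cobordisms, a cylinder $\Phi$ with $\Phi^2=\mathrm{id}$ changes a decoration, and
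\[
m^{--}_-=m^{++}_+,\qquad \iota_-=\iota_+,\qquad \Delta^-_{--}=-\Delta^+_{++},\qquad \varepsilon^-=-\varepsilon^+ .
\]
Cutting a surface into these pieces gives (R1). Non-orientable surfaces there are undecorated, are taken up to homeomorphism, and satisfy (R2). So we have an $R$-linear functor $\U\to\mathrm u\mathbf{Cob}^2_R(\emptyset)$ that respects the local relations. Other drawings and auxiliary orientations give isomorphic functors, the isomorphisms being cylinders. Hence everything we prove in $\U$ or $\U^l$ holds in the categories of~\cite{tu}.
\end{rem}

\subsection{Moves and their signs}

\begin{defn}\label{defn-move}(\textbf{Moves})
There are three kinds of \textit{move} $s\colon\gamma\to\gamma'$ between objects. A \textit{birth} adds a circle and a \textit{death} removes one; in both cases an orientation of that circle is part of the move. A \textit{saddle} attaches a square to $\gamma$ along two opposite \textit{old} sides and replaces them by the two \textit{new} sides. One corner $x$ of the square is chosen as its \textit{marker}. The sides are oriented towards $x$ and towards the opposite corner:
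\[
\xymatrix{ x & \bullet\ar@{-->}[l]\ar[d]\\ \bullet\ar[u]\ar@{-->}[r] & \bullet}
\qquad\text{(old sides solid, new sides dashed).}
\]
A saddle is a \textit{merge} if its old sides lie on different circles. It is a \textit{split} if they lie on one circle and give it the same orientation. Otherwise it is a \textit{M\"obius saddle}, and it turns one circle into one circle.

The \textit{trace} $W_s\colon\gamma\to\gamma'$ consists of cylinders and one further component: a disc, a pair of pants, or a twice punctured projective plane. We orient the disc so that it induces the orientation of its circle, and the pair of pants so that it induces those of the four sides. By (R1) the orientations of the cylinders are irrelevant.
\end{defn}

\begin{defn}\label{defn-sign}(\textbf{The sign of a move})
Let $s\colon\gamma\to\gamma'$ be a move other than a M\"obius saddle. List the circles of $\gamma$, and those of $\gamma'$, so that
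\begin{itemize}
\item the circles affected by $s$ come first;
\item if a list has two affected circles, the one through the marker precedes the other;
\item the unaffected circles appear in the same order in both lists.
\end{itemize}
The two lists are permutations of the numberings of $\gamma$ and $\gamma'$, and $\sgn(s)$ is the product of their signs. For a M\"obius saddle put $\sgn(s)=1$. In all cases we set
\[
\la s=\sgn(s)\,W_s\colon\gamma\to\gamma' .
\]
\end{defn}

If $\gamma$ is oriented, a move is \textit{coherent} if it is a birth, or if the dying circle or the two old sides are oriented as in $\gamma$. Then $\gamma'$ inherits an orientation, $W_s$ is an oriented cobordism from $\gamma$ to $\gamma'$, and the number of circles changes by $\pm1$.

Two moves $s,t$ on $\gamma$ are \textit{disjoint} if the squares, or the circles being born or dying, are disjoint. They can then be performed in either order, which gives a \textit{face}
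\begin{equation}\label{eq-face}
\begin{gathered}
\xymatrix@R=1em{ & \gamma_{10}\ar[rd]^{t'} &\\ \gamma=\gamma_{00}\ar[ru]^{s}\ar[rd]_{t} & & \gamma_{11}.\\ & \gamma_{01}\ar[ru]_{s'} &}
\end{gathered}
\end{equation}
Here $s',t'$ are the same moves as $s,t$, with the same markers and orientations, and the four objects are numbered arbitrarily.

We need three facts about signs. Their proofs use only the definitions above and are given in Sec.~\ref{sec-tech}.

\begin{lem}\label{lem-marker}
Sliding the marker of a saddle $s$ along an old side preserves $\la s$, and sliding it along a new side negates $\la s$. Reversing the orientation of the circle preserves $\la s$ for a birth and negates it for a death.
\end{lem}

\begin{lem}\label{lem-sign}
If $s,t$ are disjoint coherent moves on an oriented object, then
\[
\sgn(t')\sgn(s)=-\sgn(s')\sgn(t).
\]
\end{lem}

\begin{prop}\label{prop-anti}\textbf{(Disjoint moves anti-commute)}
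Any two disjoint moves satisfy $\la{t'}\la s=-\la{s'}\la t$ in $\U$.
\end{prop}

\section{The topological complex}\label{sec-com}

\subsection{The definition of the complex}

\begin{defn}\label{defn-complex}(\textbf{The complex $\bn D$})
Let $D$ be a virtual link diagram with $n$ classical crossings. Around each of them draw a small square with its corners on the four strands. Its old sides are the $0$-resolution and its new sides the $1$-resolution. Choose a marker for each square, and a numbering of the circles of each resolution $\gamma_a$, $a\in\{0,1\}^n$. Each edge of the cube is now a saddle $s\colon\gamma_a\to\gamma_{a'}$. We put
\[
\bn D^i=\bigoplus_{|a|=i+n_-}\gamma_a,\qquad d=\sum_{\text{edges }s}\la s .
\]
For the graded version, a cobordism $W$ has degree $\chi(W)$, and $\gamma_a$ is shifted by $|a|+n_+-2n_-$.
\end{defn}

\begin{rem}
The functor of Remark~\ref{rem-dict} takes $\bn D$ to the complex of~\cite[Definitions 4.1, 4.3, 4.4]{tu}. The x-marker there singles out one old and one new side, and these meet in our corner $x$. The decorations there compare the auxiliary orientations with a standard alternating orientation of the four sides. It is immaterial which of the two alternating patterns is called standard, since exchanging them amounts to reversing all auxiliary orientations.

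We read two points of~\cite[Definition 4.1]{tu} in the way the proofs there use them. Unaffected circles are put in the same order on both sides, and the ``sign $0$'' of a M\"obius saddle means that no sign is attached to it.
\end{rem}

\subsection{The invariance}

The following statement comprises Theorems 4.8, 4.9 and 4.17 and Lemmas 4.13 and 4.14 of~\cite{tu}. A \textit{virtualisation} inserts a virtual crossing on each of two opposite sides of a classical crossing, leaving the picture of that crossing unchanged.

\begin{thm}\label{thm-main}\textbf{(Tubbenhauer)}
Let $D$ be a virtual link diagram.
\begin{itemize}
\item[(a)] All faces of $\bn D$ anti-commute, so $\bn D$ is a chain complex over $\mat(\U)$.
\item[(b)] Up to isomorphism, $\bn D$ is independent of all choices. It is also unchanged by planar isotopies, by vRM1, vRM2, vRM3, mRM and by virtualisations.
\item[(c)] If $D$ has no virtual crossings, then $\bn D$ is isomorphic to the classical complex, formed from oriented saddles with the usual signs.
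\item[(d)] If $D$ and $D'$ are related by planar isotopies and generalised Reidemeister moves, then $\bn D$ and $\bn{D'}$ are homotopy equivalent over $\mat(\U^l)$.
\end{itemize}
All these isomorphisms and equivalences have degree zero.
\end{thm}

Call a choice of signs on the edges of a cube \textit{admissible} if the product around each face is $-1$. Any two admissible choices turn a commutative cube into isomorphic complexes. Indeed, their quotient has product $+1$ around each face. So its product $\lambda(a)$ along an increasing path from $0$ to $a$ is independent of the path, and the isomorphism multiplies the vertex $a$ by $\lambda(a)$.

\begin{proof}[Proof of (a), (b) and (c)]
Part (a) is a special case of Proposition~\ref{prop-anti}.

(b) Renumbering one resolution by a permutation $\pi$ multiplies all saddles that start or end there by $\sgn(\pi)$; for M\"obius saddles this holds by (R2). Multiplying that resolution by $\sgn(\pi)$ undoes the change. By Lemma~\ref{lem-marker}, moving the marker of the $j$-th crossing multiplies all saddles at that crossing by one sign $\epsilon$. Multiplying each $\gamma_a$ by $\epsilon^{a_j}$ undoes this. The order of the crossings is never used, and auxiliary orientations were dealt with in Remark~\ref{rem-dict}.

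Isotopies, virtual moves and mRM change neither $n_\pm$ nor the abstract $1$-manifolds with their squares. A virtualisation preserves $n_\pm$ and reattaches one square by a reflection that takes old sides to old sides. So it only moves a marker.

(c) Colour the regions of $D$ in checkerboard fashion and orient each resolution as the boundary of the black part. Near a crossing this orientation does not depend on how the other crossings are resolved, so we can choose the markers to make all saddles coherent. Their traces form the classical commutative cube, and their signs are admissible by Lemma~\ref{lem-sign}.
\end{proof}

For (d) we recall the classical theory. Let $B$ be a disc and $P\subset\partial B$ a set of $2k$ points. The objects of Bar-Natan's category $\C(P)$ are the crossingless tangles $\tau\subset B$ with boundary $P$. Its morphisms are $\mathbb Z$-linear combinations of cobordisms embedded in $B\times[0,1]$ with vertical boundary $P\times[0,1]$, modulo isotopy relative to the boundary and modulo (S), (T), (4Tu). A cobordism $W$ has degree $\chi(W)-k$. For a classical tangle diagram $T$, the complex $\bn T_c$ consists of the resolutions $T_a$, with degrees as in Definition~\ref{defn-complex}, and the saddles with admissible signs.

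\begin{thm}\label{thm-bn}\textbf{(Bar-Natan~\cite[Theorems 1 and 3]{bn})}
If two classical tangle diagrams $T,T'$ with boundary $P$ differ by a Reidemeister move, then $\bn T_c$ and $\bn{T'}_c$ are homotopy equivalent over $\mat(\C(P))$, by maps of degree zero.
\end{thm}

We need this only for the tangles that make up RM1, RM2 and RM3. The task is to transport it into a virtual diagram.

\medskip

Colour the arcs of $\partial B\setminus P$ alternately black and white. This extends to a checkerboard colouring of the complement of each object and each cobordism of $\C(P)$, and we orient them as the boundary of the black part. Each point of $P$ then becomes an \textit{entrance} or an \textit{exit}, independently of $\tau$.

\begin{defn}\label{defn-closure}(\textbf{Closures and movies})
A \textit{closure} is an abstract compact $1$-manifold $\mu$ with $\partial\mu=P$. We write $\tau\mu=\tau\cup_P\mu$, and fix a numbering of the circles of each $\tau\mu$. A closure is \textit{coherent} if it is oriented so that its arcs run from exits to entrances.

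A \textit{movie} $w$ is a finite sequence of moves and homeomorphisms, and $|w|$ is the number of moves in it. We extend $\sgn$ and $\la{\,\cdot\,}$ multiplicatively to movies of objects of $\U$. Here the sign of a homeomorphism is that of the permutation it induces on the numbered circles, and its trace is its mapping cylinder.

An \textit{inner movie} $w\colon\tau\to\tau'$ consists of planar isotopies and planar moves in $B$, marked and oriented in agreement with the colouring. It has a trace $\overline w$ in $\C(P)$. An \textit{outer movie} $v\colon\mu\to\mu'$ consists of moves away from $P$ and homeomorphisms fixing $P$. By glueing we obtain movies $w\mu\colon\tau\mu\to\tau'\mu$ and $\tau v\colon\tau\mu\to\tau\mu'$.
\end{defn}

By Morse theory, every cobordism in $\C(P)$ is the trace of an inner movie. An inner move is disjoint from an outer move. Homeomorphisms on one side commute with steps on the other side, signs included, because Definitions~\ref{defn-move} and~\ref{defn-sign} refer only to abstract manifolds. Therefore Proposition~\ref{prop-anti} gives
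\begin{equation}\label{eq-comm}
\la{\tau'v}\,\la{w\mu}=(-1)^{|v||w|}\,\la{w\mu'}\,\la{\tau v}.
\end{equation}
If $\mu$ and all steps of $v$ are coherent, then Lemma~\ref{lem-sign} gives in the same way
\begin{equation}\label{eq-commsign}
\sgn(\tau'v)\sgn(w\mu)=(-1)^{|v||w|}\sgn(w\mu')\sgn(\tau v).
\end{equation}

Fix one coherent closure $\nu$, and let $p(\tau)$ be the number of circles of $\tau\nu$. Every inner move changes $p$ by $\pm1$, so
\begin{equation}\label{eq-parity}
|w|\equiv p(\tau)+p(\tau')\pmod 2\qquad\text{for all inner movies }w\colon\tau\to\tau'.
\end{equation}

\begin{lem}\label{lem-local}\textbf{(Locality)}
For every closure $\mu$, coherent or not, the formulas
\[
F_\mu(\tau)=\tau\mu,\qquad F_\mu(\overline w)=\sgn(w\nu)\,\la{w\mu}
\]
define an additive, degree preserving functor $F_\mu\colon\C(P)\to\U^l$.
\end{lem}

\begin{proof}
The second formula is multiplicative in $w$. It preserves degrees, since attaching $\mu\times[0,1]$ lowers the Euler characteristic by $k$. It remains to show that it is well defined. Let $w_i\colon\tau\to\tau'$ be inner movies with $\sum r_i\overline{w_i}=0$ in $\C(P)$. We have to show that
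\[
f_\mu=\sum r_i\sgn(w_i\nu)\la{w_i\mu}
\]
vanishes in $\U^l$ for every $\mu$.

\smallskip
\textit{Step 1: coherent closures.} If $\mu$ is coherent, then attaching $\mu\times[0,1]$ to a cobordism gives an oriented surface. This operation takes (S), (T), (4Tu) to the same relations, so it defines an additive functor $G_\mu\colon\C(P)\to\U^l$. By definition $\la{w\mu}=\sgn(w\mu)\,G_\mu(\overline w)$.

There is a coherent outer movie $v\colon\nu\to\mu$. Indeed, the arcs of a coherent closure define a bijection from the exits to the entrances, a coherent saddle between two arcs changes it by a transposition, and closed circles can be added or removed by births and deaths. By~\eqref{eq-commsign} and~\eqref{eq-parity},
\[
\sgn(w_i\nu)\sgn(w_i\mu)=(-1)^{|v|(p(\tau)+p(\tau'))}\sgn(\tau v)\sgn(\tau'v).
\]
The right side is independent of $i$. Hence $f_\mu=\pm G_\mu\bigl(\sum r_i\overline{w_i}\bigr)=0$.

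\smallskip
\textit{Step 2: all closures.} Let $c(\mu)\le k$ be the number of circles of $\tau\mu$ that meet $P$. We use descending induction on $c(\mu)$. If $c(\mu)=k$, then each of these circles contains exactly one arc of $\tau$. So the orientation of $\tau$ extends over $\mu$, and Step 1 applies.

If $c(\mu)<k$, then some circle of $\tau\mu$ contains two arcs of $\mu$. Split that circle by a saddle between these two arcs. This gives a closure $\mu'$ with $c(\mu')=c(\mu)+1$, so $f_{\mu'}=0$. Let $v\colon\mu'\to\mu$ be the reverse saddle. By~\eqref{eq-parity} all $|w_i|$ have the same parity, so~\eqref{eq-comm} gives
\[
f_\mu\,\la{\tau v}=\pm\la{\tau'v}\,f_{\mu'}=0 .
\]
Now $\tau v$ is a merge. It has a right inverse, since capping off one of its two inputs leaves a cylinder. Therefore $f_\mu=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}(d)]
By (b) it suffices to treat a classical Reidemeister move. Write $D=T\cup E$ and $D'=T'\cup E$, where $T,T'$ are the two sides of the move in a disc $B$, and $E$ is the common exterior. The resolutions $\mu_b$ of $E$ are closures, and the saddles $v$ between them are outer moves.

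For an object $\tau$ of $\C(P)$ let $F(\tau)$ have $\tau\mu_b$ in homological degree $|b|-n_-(E)$, with quantum shift as in Definition~\ref{defn-complex}, and with differential
\[
d_E=(-1)^{p(\tau)}\sum_v\la{\tau v}.
\]
This is a complex by Proposition~\ref{prop-anti}. By~\eqref{eq-comm} and~\eqref{eq-parity}, $F(\overline w)=\bigoplus_bF_{\mu_b}(\overline w)$ commutes with $d_E$. So Lemma~\ref{lem-local} makes $F$ an additive functor from $\C(P)$ to complexes over $\mat(\U^l)$.

For a complex $(K,d)$ over $\mat(\C(P))$, let $\Tot F(K)$ be the total complex, with differential $F(d)+(-1)^id_E$ on $F(K^i)$. Applying $F$ termwise takes chain maps to chain maps and homotopies to homotopies. Thus Theorem~\ref{thm-bn} gives
\[
\Tot F(\bn T_c)\simeq\Tot F(\bn{T'}_c).
\]
It remains to see that $\Tot F(\bn T_c)\cong\bn D$; the same then holds for $T'$ and $D'$.

Both complexes have the summands $T_a\mu_b$, in the same degrees. As in the proof of (c), mark the crossings of $T$ in agreement with the colouring, so that the edges $s$ of its cube are inner moves. The signs $\sgn(s\nu)$ are admissible by Lemma~\ref{lem-sign}, and we use them to form $\bn T_c$. Then
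\[
F_{\mu_b}\bigl(\sgn(s\nu)\,\overline s\bigr)=\la{s\mu_b},
\]
which is exactly the corresponding edge of $\bn D$. An edge $\la{T_av}$ at a crossing of $E$ appears in the total complex with the extra sign $(-1)^{|a|-n_-(T)+p(T_a)}$. By~\eqref{eq-parity} this is a constant $\epsilon$, independent of $a$. Multiplying $T_a\mu_b$ by $\epsilon^{|b|}$ gives the isomorphism.
\end{proof}

\begin{rem}
The isomorphism $\bn D\cong\Tot F(\bn T_c)$ holds for every classical tangle $T$ inside a virtual diagram. So any homotopy equivalence in Bar-Natan's category can be applied locally in $\bn D$. Also, by (d), every $R$-linear functor from $\U^l$ to $R$-modules gives a homology theory for virtual links. This applies to all the theories of~\cite[Sec.~5]{tu} that satisfy the local relations, including those with a non-zero M\"obius map.
\end{rem}

\subsection{The technical points about signs}\label{sec-tech}

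\begin{proof}[Proof of Lemma~\ref{lem-marker}]
For births and deaths this is (R1), and for M\"obius saddles it is (R2). For the other saddles, sliding the marker to an adjacent corner reverses the orientations of all four sides, and hence that of the pair of pants.

For a merge, this preserves $W_s$. The old sides lie on different circles, so $\sgn(s)$ changes exactly when we slide along a new side. For a split, it negates $W_s$. The new sides lie on different circles, so $\sgn(s)$ changes exactly when we slide along an old side. In both cases $\la s$ behaves as claimed.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem-sign}]
We show that the product of the four signs in~\eqref{eq-face} is $-1$. This product does not depend on the numberings, because each vertex lies on two edges.

A coherent move can be reversed, by exchanging birth and death, or by exchanging the old and new sides and keeping the marker. The reversed move is coherent and has the same sign. So we may take any vertex of the face as $\gamma$, and we take one with the most circles. Then each of $s,t$ is a death or a merge.

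\smallskip
\textit{Case 1: $s$ and $t$ do not merge the same two circles.} Then $s',t'$ are deaths or merges as well. Let $V$ be the free abelian group on the circles of $\gamma$. Represent a circle of any vertex $\delta$ of the face by the sum of the circles of $\gamma$ from which it was formed. Let $\omega_\delta\in\Lambda V$ be the wedge product of the circles of $\delta$, in the order of their numbering. It is non-zero, since the factors are sums over disjoint non-empty sets.

If $s$ is the death of a circle $X$, let $\partial_s$ be the contraction with the dual basis vector $X^*$. If $s$ merges $X$ and $Y$ and has its marker on $X$, let $\partial_s$ be the contraction with $X^*-Y^*$. Consider either of the edges $s,s'$, say $\delta\to\delta'$. Let $\eta$ be a wedge product of the unaffected circles of $\delta$, and let $\tilde X,\tilde Y$ be the circles of $\delta$ that contain $X,Y$. Then
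\[
\partial_s(X\wedge\eta)=\eta\qquad\text{or}\qquad
\partial_s(\tilde X\wedge\tilde Y\wedge\eta)=(\tilde X+\tilde Y)\wedge\eta ,
\]
respectively. By Definition~\ref{defn-sign}, this says that $\partial_s\omega_\delta$ is $\omega_{\delta'}$ times the sign of the edge. The same holds for $t$. The claim follows from $\partial_t\partial_s\omega_\gamma=-\partial_s\partial_t\omega_\gamma$.

\smallskip
\textit{Case 2: $s$ and $t$ both merge $X$ and $Y$.} Moving a marker to the opposite corner preserves coherence and changes the signs of two edges. So we may assume that both markers lie on $X$.

Removing the old sides cuts $X$ into two oriented arcs: $X_s$, which runs from the square of $s$ to that of $t$, and $X_t$, which runs back. Define $Y_s,Y_t$ likewise. The marker of $s$ is the initial point of $X_s$, and the marker of $t$ is the initial point of $X_t$. In $\gamma_{11}$ the new sides join these arcs into two circles
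\[
Z_s\supset X_s\cup Y_t,\qquad Z_t\supset X_t\cup Y_s .
\]
In each vertex, number the affected circles first, followed by the others in a fixed order. Use the order $X,Y$ in $\gamma$ and $Z_s,Z_t$ in $\gamma_{11}$. Then $s,t,s'$ have sign $+1$. The marker of $t'$ lies on $Z_t$, so $t'$ has sign $-1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-anti}]
Both composites have the same underlying surface $W$, namely the trace of performing the two moves simultaneously. If $W$ is non-orientable, then by (R1) and (R2) neither signs nor orientations of its other components matter. So both composites equal $W=-W$.

Otherwise orient $W$, and thereby the four vertices of the face. Slide the markers, and reorient the circles of births and deaths, so that both moves agree with this orientation. By Lemma~\ref{lem-marker} this multiplies both composites by the same sign. Now the composites are the oriented cobordism $W$ times $\sgn(t')\sgn(s)$ and $\sgn(s')\sgn(t)$, respectively. These signs are opposite by Lemma~\ref{lem-sign}.
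\end{proof}

\section{Open issues}\label{sec-open}

\begin{itemize}
\item Lemma~\ref{lem-local} allows virtual crossings only outside the disc, which is all that invariance requires. It would be useful for computations to have a version with virtual crossings on both sides, and to compare it with the tangle complex of~\cite{tu}.
\item The functor $F$ also transports the homotopies for the classical movie moves in~\cite{bn}. We have not examined the movie moves that involve virtual crossings, which a proof of functoriality up to sign would need.
\end{itemize}

\end{document}
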